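# High-Breakdown Estimation in Subexponential Time: Progressive Trimming Beats Subset Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

Equivariant estimators that withstand a constant fraction of arbitrary outliers have so far been computed, with a guarantee for every design, only at a cost exponential in the dimension $p$. We show that this cost is unnecessary as soon as $n/p\to\infty$. We construct a randomized regression estimator that is regression, scale and affine equivariant, has the exact fit property and the maximal breakdown point, and runs in time $e^{o(p)}$ times a polynomial. The analogous result holds for multivariate location and scatter. The clean data need only be in general position, with no condition on leverage, conditioning or distribution. The main tool is a polynomial-time replacement for the random elemental subset. For every $\delta>0$ and every inlier fraction $\alpha$, it succeeds with probability of order $e^{-\delta p}$ on data sets of size linear in $p$, whereas an elemental subset succeeds with probability about $\alpha^p$.

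## 1 Introduction

Consider observations $(x_i,y_i)\in\mathbb R^p\times\mathbb R$, $1\le i\le n$, of which almost half may have been replaced by arbitrary values. Least trimmed squares (LTS) and related estimators resist such contamination for every design in general position (Rousseeuw, 1984; Rousseeuw and Leroy, 1987). In practice they are started from random elemental subsets of $p$ points (Fischler and Bolles, 1981; Rousseeuw and Van Driessen, 2006). About $2^p$ subsets must be drawn before one is clean, and the guarantees are lost if far fewer are used (Hawkins and Olive, 2002).

She, Wang and Shen (2021) single out this exponential cost as a central obstacle for robust statistics. They reduce the need for resampling by tightening a quantile constraint progressively. Their guarantees for the resulting algorithms need a restricted isometry condition, while their guarantee without that condition is for the global minimizer. This leaves a basic question open: *can resistance for all designs be obtained in less than exponential time?*

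Known approaches give up either speed or generality. LTS is NP-hard to compute (Bernholt, 2006), and its exact and approximate algorithms, like those for least median of squares, take time $n^{\Omega(p)}$ (Erickson et al., 2006; Mount et al., 2014). Fast equivariant methods tolerate a fraction of order $1/p$ of outliers (Maronna, 1976; Hardt and Moitra, 2013). Other polynomial-time methods need certifiable moment or anti-concentration conditions (Klivans et al., 2018; Karmalkar et al., 2019), or have guarantees that depend on a condition number (Gao et al., 2025).

The closest subexponential results concern classification. Alman et al. (2026) learn functions of halfspaces from noise-free labels. Esfandiari and Hajiaghayi (2026) handle arbitrary labels on the Boolean cube in time $2^{O(p/\log\log p)}$, using superpolynomially many observations and returning a predictor outside the model. To our knowledge, no algorithm running in time $2^{o(p)}$ was known for any equivariant estimator with a dimension-free breakdown point.

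This paper answers the question whenever $n/p\to\infty$. Its contributions are as follows.

a) We give a polynomial-time random procedure that finds a large, nearly uncontaminated subset with probability of order $e^{-\delta p}$. It works for any $\delta>0$ and any inlier fraction, provided $n/p$ exceeds a constant.

b) We obtain equivariant estimators of regression, and of location and scatter, with maximal breakdown point. Their running time is a polynomial times $\exp\{p/(\log\log(n/p))^{c}\}$, where $c>0$ is absolute.

c) The procedure removes the top $\varepsilon$-quantile of the unknown true residuals, one slice at a time. Its analysis shows that these slices can be removed much more cheaply than subset sampling suggests, however large and varied the outliers are.

Section 2 states the sampling theorem and Section 3 derives the estimators. Section 4 describes the algorithm, and Section 5 summarizes. All proofs are in the appendix.

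**Notation.** We write $\mathbb E_B$ and $\mathbb P_B$ for averages over an index set $B$, and $\mathrm E$ and $\Pr$ for the randomness of an algorithm. For weights $\xi$, let $\langle f,g\rangle_\xi=\sum\xi_if_ig_i$ and $\|f\|_\xi^2=\langle f,f\rangle_\xi$; a set stands for its indicator. Vectors in $\mathbb R^d$ are in *general position* if any $d$ of them are linearly independent. Inputs are rational, and polynomial time refers to their bit length. The letter $K$ denotes absolute constants, which may change from line to line.

## 2 Guided Resampling vs. Elemental Subsets

With $Z=[X,y]$ and $d=p+1$, every residual vector $y-X\beta$ lies in the column space of $Z$. We therefore work with an arbitrary unknown vector $f$ in that space which is small on an unknown set $E$ of inliers.

**Theorem 1.** *Let $\alpha,\delta\in(0,1/2]$. There are a constant $C\le\exp\exp(\delta^{-O_\alpha(1)})$ and a randomized algorithm with the following properties. Its input is $Z\in\mathbb Q^{n\times d}$ with $n\ge Cd$. It runs in time $C$ times a fixed polynomial and outputs a set $J\subseteq[n]$ that depends on $Z$ only through its column space. For every $f$ in that space and every $E\subseteq[n]$ with $|E|\ge\alpha n$, with probability at least $e^{-\delta d}/C$,*
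$$|J\cap E|\ge\max\{n/C,\ \alpha|J|/8\},\qquad \mathbb E_Jf^2\le K\alpha^{-5}\max_{i\in E}f_i^2. \tag{1}$$

The theorem places no condition on $Z$. The accuracy in (1) depends on neither $\delta$ nor $d$. The set $J$ may contain points outside $E$, but their residuals are controlled too. In particular, if $f$ vanishes on $E$, then it vanishes on $J$.

**Remark 2.1.** Inlier fractions below $1/2$ are allowed. Suppose a hyperplane contains $\alpha n$ of the points, and these are in general position within it. Repeating the algorithm then produces a list containing that hyperplane, in time $e^{\delta d}$ times a polynomial.

## 3 Resistant Estimators in Subexponential Time

Let $q=\lfloor(n-p)/2\rfloor$, and let $Q(\beta)$ be the sum of the $n-q$ smallest squared residuals, the LTS criterion. Take $\alpha=3/8$ and run the algorithm of Theorem 1 on $[X,y]$ independently $\lceil2nCe^{\delta(p+1)}\rceil$ times. Fit least squares on each output $J$ for which $X_J$ has full rank. Let $\hat\beta$ be the first fit with the smallest value of $Q$. If there is no such fit, use least squares on all the data.

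For $E\subseteq[n]$, let $\Gamma(E)$ be the smallest number such that
$$\mathbb E_E(x^Tb)^2\le\Gamma(E)\,\mathbb E_S(x^Tb)^2\quad\text{for all } b \text{ and all } S\subseteq E \text{ with } |S|\ge n/C .$$
It involves only the rows in $E$, and it is finite if they are in general position.

**Theorem 2.** *Let $n\ge C(p+1)$ and let $X$ have full column rank. For each fixed value of its random bits, $\hat\beta$ is regression, scale and affine equivariant. On each data set, the following hold with probability at least $1-2^{-n}$.*

*(i) For every $E$ with $|E|\ge n-q$, $X_E$ of full rank and $\Gamma(E)<\infty$,*
$$Q(\hat\beta)\le K\,\Gamma(E)\min_\beta\sum_{i\in E}(y_i-x_i^T\beta)^2 .$$

*(ii) If $y_i=x_i^T\beta^*$ for $n-q$ observations whose $x_i$ are in general position, then $\hat\beta=\beta^*$.*

*(iii) If the data arise by replacing at most $q$ rows of a data set whose design is in general position, then $\|\hat\beta\|$ is bounded by a number depending only on that data set and $C$.*

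Part (iii) gives the breakdown point $(q+1)/n$, the largest possible for a regression equivariant estimator (Rousseeuw and Leroy, 1987). For large $n/p$ we may take $\delta=(\log\log(n/p))^{-c}$. The total running time is then
$$\exp\{p/(\log\log(n/p))^{c}\}\cdot\mathrm{poly},$$
which is $e^{o(p)}\cdot\mathrm{poly}$ whenever $n/p\to\infty$.

**Remark 3.1.** The proofs of (ii) and (iii) use only the bound on $Q$ in (i). They therefore remain valid after any refinement that does not increase $Q$, such as concentration steps.

For location and scatter, take $\alpha=1/2$ and run the same number of repetitions on the rows $(x_i^T,1)$. Each output $J$ with nonsingular covariance matrix defines a family of concentric ellipsoids through its mean and covariance. Take the smallest member containing $\lfloor(n+p+1)/2\rfloor$ points. Among these candidates, report the center and shape matrix of the first one with least volume.

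**Theorem 3.** *This estimator is affine equivariant. Suppose $n\ge C(p+1)$ and the data arise by replacing at most $\lfloor(n-p-1)/2\rfloor$ points of a set in which any $p+1$ points are affinely independent. Then, with probability at least $1-2^{-n}$, the center, the shape matrix and its inverse are bounded in terms of the original set only.*

The breakdown point $\lfloor(n-p+1)/2\rfloor/n$ is the largest possible for an affine equivariant scatter estimator (Davies, 1987).

## 4 Progressive Quantile Trimming

The algorithm makes random guesses, and we account for them as follows. Fix a small $\varepsilon>0$ with $1/\varepsilon$ an integer, and put
$$\nu=\varepsilon^{1/32},\quad L=\log(1/\varepsilon),\quad \Lambda=8/\alpha,\quad\kappa=\varepsilon^{-12}.$$
From now on $C$ denotes quantities bounded by $\exp\exp(\varepsilon^{-O(1)})$, and $O(\cdot)$ hides constants depending only on $\alpha$. A polynomial-time step has **cost** $c$ if it succeeds with probability at least $e^{-cd}/C$. The costs of successive steps add.

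By Appendix A.7 we may assume that the rows $z_i$ are in general position and that $|f|\le1$ on $E$. Write $\alpha_B=|B\cap E|/|B|$. The algorithm maintains a set $A$, initially $[n]$, with $\alpha_A\ge\alpha$. Each round either outputs $J$ or increases $\log\alpha_A$ by far more than its cost.

### 4.1 From a frame to a trimmed set

A round begins by balancing leverages (Lemma 1). This gives weights $\omega_i\in(0,1]$, equal to $1$ on all but $\alpha|A|/2$ points, and a linear change of coordinates taking $\omega_iz_i$ to $u_i$, with
$$\mathbb E_Auu^T=I,\qquad\|u_i\|^2\le\Lambda d .$$
Write $\tilde f_i=\omega_if_i=\langle w,u_i\rangle$. Let $O$ consist of the $\lceil\varepsilon|A|\rceil$ indices with the largest $|\tilde f_i|$, and set
$$t=\max\{\min_{i\in O}|\tilde f_i|,\ \varepsilon^{-7}\}.$$
The algorithm does not know $w$, $O$ or $t$. We always have $|\tilde f|\le t$ outside $O$. The round is *terminal* if $t=\varepsilon^{-7}$. Otherwise $O\cap E=\emptyset$ and $|\tilde f|\ge t$ on $O$.

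A positive definite matrix $F$ is a **frame for $R\subseteq A$ with loss $\lambda$** if

- $w^TFw\le\kappa t^2$, and
- $u_i^TF^{-1}u_i\le\kappa d$ for all but $\lambda|R|$ indices $i\in R\cap E$.

In the coordinates of a frame, the huge values in $O$ no longer inflate the norm of $w$. Given a frame, trimming is almost free.

**Proposition 1.** *Suppose we are given $R\subseteq A$ with $\alpha_R\ge\alpha/2$, and a frame for $R$ with loss $\lambda\le\alpha/8$. The following can be done at cost $\varepsilon^2$.*

*(i) In a terminal round, if $\omega=1$ on $R$, find $J$ with $|J\cap E|\ge\max\{|R|/C,\ \alpha|J|/8\}$ and $\mathbb E_Jf^2\le K\alpha^{-5}$.*

*(ii) In a nonterminal round, find $A'\subseteq R$ with $|A'|\ge|R|/C$ and*
$$\alpha_{A'}\ge\big(1-O(\lambda+\varepsilon^2)\big)\frac{|R\cap E|}{|R\setminus O|}.$$

The proof partitions the data into cells on which second moments hardly change under bounded reweighting. On such a cell, a Stein-type identity recovers $\tilde f$ from a guess that is only weakly correlated with $w$.

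### 4.2 Paying for a frame

Ordinary subset sampling yields a frame for any region.

**Proposition 2.** *Given $R\subseteq A$ with $\alpha_R\ge\alpha/2$, a frame for $R$ with loss $O(\nu^8)$ can be found at cost $O(\nu^8)$.*

This is too expensive to use on all of $A$, because removing $O$ gains only $\varepsilon=\nu^{32}$. The way out is a dichotomy. Call $O$ **exposed** if some unit vector $\theta$ satisfies
$$\mathbb E_A\big[1_O\min\{\langle\theta,u\rangle^2,\varepsilon^{-8}\}\big]>a:=128\nu^2, \tag{2}$$
and **diffuse** otherwise. In the exposed case we can cheaply find either a better set or a region in which $O$ is dense enough to justify Proposition 2.

**Proposition 3.** *If $O$ is exposed, then at cost $\varepsilon^{10}$ one can find $R\subseteq A$ with $|R|\ge|A|/C$ such that either*

*(a) $\alpha_R\ge\alpha_A+\varepsilon^9$, or*

*(b) $|R\cap O|\ge\nu^4|R|$ and $\alpha_R\ge(1-\nu^4/2)\alpha_A$.*

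In the diffuse case, $O$ has little leverage outside a low-dimensional set of directions. A clean sample much smaller than $d$ then suffices, and a linearly convergent reweighting scheme does the rest.

**Proposition 4.** *In a nonterminal round with $O$ diffuse, a frame for $A$ with loss $\varepsilon^2$ can be found at cost $O(\nu L\varepsilon)$.*

A round guesses which row of the following table applies and acts accordingly.

| Case | Action | Cost | Gain in $\log\alpha_A$ |
|---|---|---|---|
| Diffuse | Propositions 4 and 1(ii), with $R=A$ | $O(\nu L\varepsilon)$ | $\ge\varepsilon/2$ |
| Exposed, (a) | Proposition 3 | $\varepsilon^{10}$ | $\ge\varepsilon^9/2$ |
| Exposed, (b) | Propositions 3, 2 and 1(ii) | $O(\nu^8)$ | $\ge\nu^4/4$ |
| Terminal | Propositions 2 and 1(i), with $R=\{\omega=1\}$ | $O(\nu^8)$ | outputs $J$ |

In the first three rows, the ratio of cost to gain tends to zero with $\varepsilon$. The total gain is at most $\log(1/\alpha)$, and Theorem 1 follows.

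**Remark 4.1.** Several ingredients have clear precedents.

- Progressive quantiles come from She et al. (2021), and peeling off large margins appears in Hopkins et al. (2020).
- Guessing a Gaussian vector correlated with the target is used by Alman et al. (2026).
- The Stein-type vector is that of Blanchard et al. (2006). The linear term subtracted from it resembles the Onsager correction (Donoho et al., 2009).
- The partition is an energy increment argument in the manner of Frieze and Kannan (1999).
- Leverage balancing and the leave-one-out bound follow Cohen et al. (2015).
- Minimax selection of well-conditioned subsets appears in Steinhardt et al. (2018).

## 5 Summary

The exponential cost of subset sampling is not inherent in high-breakdown estimation. If $n/p\to\infty$ at any rate, the maximal breakdown point and full equivariance can be attained in time $e^{o(p)}$ for every design in general position.

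The result concerns complexity and is not a practical method. The constant $C$ is doubly exponential, so the proved saving in the exponent grows very slowly. We do not compute the LTS minimizer, and we prove no lower bound. The best dependence on $n/p$, and extensions to classification losses and sparse models, are not settled here.

## Appendix A. Proofs

### A.1 Conventions and balancing

Throughout, $\varepsilon$ is small enough in terms of $\alpha$. We assume $d\ge\exp(\varepsilon^{-O(1)})$ and $|A|\ge Cd$, as justified in A.7. Choosing correctly among $C$ options costs nothing. Choosing correctly among $\mathrm{poly}(d)$ options costs less than any fixed power of $\varepsilon$.

Square roots, eigenspaces and Gaussian variables are computed to polynomially many bits. Changes of coordinates use rational approximations of the matrices involved, so linear relations remain exact and only constants are affected. A run that exceeds its time bound after a wrong guess is aborted.

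We use the following standard facts (see Boucheron et al., 2013; Vershynin, 2018).

- The Gaussian Poincaré inequality: $\mathrm E\|G(y)-\mathrm EG(y)\|^2\le\sigma^2\,\mathrm E\|\nabla G(y)\|_F^2$ for $y\sim N(\theta,\sigma^2I)$.
- Symmetrization and contraction for Rademacher averages.
- The bound $K\sqrt{vN}$ on the expected supremum of a Rademacher sum over $N$ points, indexed by a class of sets of VC dimension $v$.

We also use random signs. If $\mathcal M=\sum\mu_je_je_j^T$ is a spectral decomposition of a positive semidefinite matrix of trace one, then $\theta=\sum\pm\sqrt{\mu_j}e_j$ is a unit vector. For $X=\langle\theta,u\rangle$ and $s=u^T\mathcal Mu$, we have $\mathrm EX^2=s$ and $\mathrm EX^4\le3s^2$. The Paley–Zygmund inequality and the bound $(x-\Theta)_+\le x^2/(4\Theta)$ give
$$\Pr(X^2\ge s/2)\ge\tfrac1{12},\qquad \mathrm E\min\{X^2,\Theta\}\ge s/2\ \text{ if } s\le\Theta/2. \tag{3}$$

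**Lemma 1.** *The weights $\omega$ and vectors $u_i$ of Section 4.1 can be computed in polynomial time.*

*Proof.* Start with $\omega=1$. While some $\omega_iz_i$ has leverage above $\Lambda d/|A|$, halve $\omega_i$. This divides its leverage by at most $4$ and does not decrease any other leverage. Every modified point therefore keeps leverage above $\Lambda d/(4|A|)$. Leverages sum to $d$, so at most $4|A|/\Lambda=\alpha|A|/2$ points are modified.

The unmodified points span $\mathbb R^d$, by general position. The lower bound on the leverage of a modified point thus forces $\omega_i\ge2^{-\mathrm{poly}}$, and the loop ends after polynomially many steps. Take $u_i=(\mathbb E_A\omega^2zz^T)^{-1/2}\omega_iz_i$. ∎

### A.2 Homogeneous cells

Let $v_i$ be vectors with $\|v_i\|^2\le Dd$. For an index set $B$, define
$$\Sigma=\mathbb E_Bvv^T,\qquad b_i=(I+\Sigma)^{-1/2}v_i,\qquad S=\mathbb E_Bbb^T\preceq I .$$
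Then $\|\mathbb E_B[\psi b]\|^2\le\mathbb E_B\psi^2$ and $\mathbb E_B\langle x,b\rangle^2\le\|x\|^2$. Call $B$ **$\eta$-homogeneous** if
$$\big\|\mathbb E_B[(\psi-\mathbb E_B\psi)bb^T]\big\|_F^2\le\eta d\quad\text{for all }\psi\in[-1,1]^B. \tag{4}$$

**Lemma 2.** *Let $D\le\varepsilon^{-O(1)}$ and $\eta\ge\exp(-\varepsilon^{-O(1)})$. Given $R$, one can compute in polynomial time disjoint $\eta$-homogeneous subsets, each of size at least $|R|/C$, which cover all but $2\eta|R|$ points of $R$.*

*Proof.* Alon and Naor (2006) give a deterministic polynomial-time algorithm that maximizes a bilinear form over sign vectors to within an absolute constant factor. The left side of (4) is a positive semidefinite quadratic form in $\psi$. So if $B$ is not homogeneous, their algorithm finds $\psi\in\{\pm1\}^B$ with value at least $\eta d/K$. Call a cell splittable if such a $\psi$ is found, and split it according to the sign of $\psi$.

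Consider the concave potential $\Phi(\Sigma)=\log\det(I+\Sigma)\in[0,Dd]$. Put
$$\Delta=\tfrac12\mathbb E_B[(\psi-\mathbb E_B\psi)vv^T],\qquad \Delta'=(I+\Sigma)^{-1/2}\Delta(I+\Sigma)^{-1/2}.$$
The probability densities $1\pm(\psi-\mathbb E_B\psi)/2$ are constant on each part of the split and average to $1$. By concavity, the size-weighted mean of $\Phi$ over the two parts is at most
$$\tfrac12\{\Phi(\Sigma+\Delta)+\Phi(\Sigma-\Delta)\}=\Phi(\Sigma)+\tfrac12\log\det(I-\Delta'^2)\le\Phi(\Sigma)-\eta d/K .$$

As long as splittable cells contain more than $\eta|R|$ points, split all of them. This stops after $k\le KD/\eta^2$ stages. Discard the cells that are still splittable and those of size below $\eta2^{-k}|R|$. ∎

**Lemma 3.** *Let $D,\varrho,1/\zeta,1/c_0\in[1,\varepsilon^{-O(1)}]$. There is $\eta=\exp(-\varepsilon^{-O(1)})$ such that the following holds on every $\eta$-homogeneous $B$. Let $\theta$ be an unknown vector with $\|(I+\Sigma)^{-1/2}\theta\|\le\varrho$, and let $h_i=\langle\theta,b_i\rangle$. At cost $c_0$ one can find $\hat c\in[-1,1]$ and a vector $\hat g$ with*
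$$|\hat c-\mathbb E_B\cos h|\le1/d,\qquad\big\|\hat g-\mathbb E_B[b\sin h]+\hat cS\theta\big\|\le\zeta .$$

*Proof.* Guess $\hat c$ on a grid of spacing $1/d$. Put $s=(1+D+\varrho^2)/c_0$ and $\Pi=(s/d)(I+\Sigma)$. Draw $y\sim N(0,s^2I/d+\Pi)$ and return
$$\hat g(y)=\mathbb E_B[\mu\,b\sin\langle y,b\rangle]-\hat cSy,\qquad \mu_i=e^{s^2\|b_i\|^2/(2d)}\le\bar\mu:=e^{s^2D/2}.$$
By completing the square, the ratio of the $N(\theta,s^2I/d)$ density to the density of $y$ is everywhere at most
$$\det\{I+(I+\Sigma)/s\}^{1/2}\,e^{\theta^T\Pi^{-1}\theta/2}\le e^{d(1+D+\varrho^2)/(2s)}=e^{c_0d/2}.$$
It therefore suffices to prove success with probability $1/2$ when $y\sim N(\theta,s^2I/d)$.

Under this law, $\mathrm E\hat g=\mathbb E_B[b\sin h]-\hat cS\theta$. Let $\psi=\mu\cos\langle y,b\rangle$ and $\bar\psi=\mathbb E_B\psi$. Then $\mathrm E\bar\psi=\mathbb E_B\cos h$ and $\|\nabla_y\bar\psi\|\le\bar\mu$. The Poincaré inequality gives $\mathrm E(\bar\psi-\hat c)^2\le2s^2\bar\mu^2/d$. The Jacobian of $\hat g$ is
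$$\nabla\hat g=\mathbb E_B[(\psi-\bar\psi)bb^T]+(\bar\psi-\hat c)S .$$
By (4), $\mathrm E\|\nabla\hat g\|_F^2\le2\bar\mu^2\eta d+4s^2\bar\mu^2$. A second use of the Poincaré inequality yields
$$\mathrm E\|\hat g-\mathrm E\hat g\|^2\le2s^2\bar\mu^2(\eta+2s^2/d).$$
This is at most $\zeta^2/2$ for suitable $\eta$ and large $d$. Markov's inequality finishes the proof. ∎

Below, "homogeneous" means $\eta$-homogeneous with $\eta\le\varepsilon^{10}$ small enough for the application of Lemma 3 at hand.

**Lemma 4.** *Let $B$ be homogeneous, and let $h_i=\langle w',v_i\rangle$ for an unknown $w'$ with $\|w'\|\le1$. Suppose $\mathbb P_B(|h|\le1)\ge\beta\ge\varepsilon^2$. At cost $\varepsilon^2$ one can find $\hat h$ with $\mathbb E_B(\hat h-h)^2\le(65/\beta^2)^2$.*

*Proof.* Let $c(\tau)=\mathbb E_B\cos\tau h$. For standard normal $\tau$,
$$\mathrm Ec(\tau)=\mathbb E_Be^{-h^2/2}\ge0.6\beta .$$
The event $|\tau|\notin[\beta/8,\sqrt{10/\beta}]$ has probability at most $0.2\beta$. Hence $c(\tau)\ge0.4\beta$ for some $\tau$ in that interval. Since $|c'|\le\sqrt{Dd}$, we can guess such a $\tau$ on a grid of spacing $1/d$ and still have $c(\tau)\ge\beta/3$.

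Let $\theta=(I+\Sigma)^{1/2}w'$, so that $h=\langle\theta,b\rangle$. Apply Lemma 3 to $\tau\theta$ with $\zeta=1$ and $c_0=\varepsilon^2/2$. Then $\hat c\ge\beta/4$ and $\|\hat g+\tau\hat cS\theta\|\le2$. Also $\|\theta-S\theta\|=\|(I+\Sigma)^{-1/2}w'\|\le1$. Thus $\hat h=-\langle\hat g,b\rangle/(\tau\hat c)$ has root mean square error at most $1+2/(\tau\hat c)\le65/\beta^2$. ∎

### A.3 Proof of Proposition 1

Discard the points of $R$ with $u_i^TF^{-1}u_i>\kappa d$. Put
$$v_i=\varepsilon^{-7}\sqrt\kappa\,F^{-1/2}u_i,\qquad w'=F^{1/2}w/(\sqrt\kappa\,t).$$
Then $\|w'\|\le1$ and $\|v_i\|^2\le\varepsilon^{-14}\kappa^2d$. The function $h=\langle w',v\rangle=\varepsilon^{-7}\tilde f/t$ satisfies $|h|\le1$ on $E$. Apply Lemma 2. The resulting cells contain all but $(\lambda+2\eta)|R|$ points of $R\cap E$, and the algorithm guesses one cell.

(i) Here $h=f$, and some cell $B$ has $\alpha_B\ge\alpha/4$. Lemma 4 gives $\hat h$ with root mean square error at most $e_0=1040/\alpha^2$. Let
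$$J=\{i\in B:|\hat h_i|\le1+e_0\sqrt{8/\alpha}\}.$$
By Chebyshev's inequality, $J$ misses at most $\alpha|B|/8$ inliers of $B$, so $|J\cap E|\ge\alpha|B|/8$. Finally,
$$\mathbb E_Jf^2\le2\big(1+e_0\sqrt{8/\alpha}\big)^2+2e_0^2|B|/|J|\le K\alpha^{-5}.$$

(ii) Cells with $\alpha_B<\varepsilon^2$ contain at most $\varepsilon^2|R|$ inliers in total. Among the other cells, some $B$ therefore satisfies
$$\frac{|B\cap E|}{|B\setminus O|}\ge\frac{|R\cap E|-(\lambda+2\varepsilon^2)|R|}{|R\setminus O|}.$$
Apply Lemma 4 with $\beta=\varepsilon^2$, and let $A'=\{i\in B:|\hat h_i|<\varepsilon^{-7}/2\}$.

We have $|h|\le1$ on $E$ and $|h|\ge\varepsilon^{-7}$ on $O$. The number of inliers dropped plus the number of points of $O$ kept is thus at most
$$9\varepsilon^{14}(65\varepsilon^{-4})^2|B|\le\varepsilon^2|B\cap E| .$$
Hence $|A'\cap E|\ge(1-\varepsilon^2)|B\cap E|$ and $|A'|\le(1+\varepsilon^2)|B\setminus O|$. ∎

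### A.4 Proof of Proposition 2

We first record a leave-one-out bound. Let $x_1,\dots,x_{m+1}$ be i.i.d., let $H_0\succeq0$ be fixed, and let $H_k=H_0+\sum_{j\le k}x_jx_j^T$. Put $\ell=x_{m+1}^TH_m^{-1}x_{m+1}$, read as $\infty$ if $x_{m+1}$ is outside the range of $H_m$. The leverage of $x_{m+1}$ in $H_{m+1}$ is $\ell/(1+\ell)$. By exchangeability,
$$\Pr(\ell>1)\le\frac2{m+1}\,\mathrm E\operatorname{tr}\{H_{m+1}^+(H_{m+1}-H_0)\}. \tag{5}$$

Draw $m_1=\lceil\nu^{-16}d\rceil$ points from $A$. They all avoid $O$ at cost $O(\nu^{16})$. Condition on this event, and let $H_0$ be their average of $uu^T$. Then
$$\mathrm EH_0\succeq I-|A|^{-1}\sum_{i\in O}u_iu_i^T,$$
and the subtracted matrix has trace $O(\varepsilon d)$. Moreover, $\mathrm E\|H_0-\mathrm EH_0\|_F^2\le\Lambda^2d^2/m_1$. So with constant probability, $H_0\succeq I/2$ on a subspace of codimension $k=O(\nu^{16}d)$. We also have $H_0\succ0$ with high probability, since the sample contains $d$ distinct points.

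Next draw $m=\lceil\nu^8d\rceil$ points from $R$. They all lie in $E$ at cost $O(\nu^8)$. Condition on this event, put $x_j=(\nu^8/d)^{1/2}u_j$ for these points, and let $F=H_m$. Clearly $w^TFw\le2t^2$.

By eigenvalue interlacing, the trace in (5) is at most
$$k+2\sum_{j\le m+1}\|x_j\|^2\le k+2\Lambda\nu^8(m+1).$$
The expected fraction of $R\cap E$ with $u^TF^{-1}u>\nu^{-8}d$ is therefore $O(\nu^8)$. Markov's inequality completes the proof. ∎

### A.5 Proof of Proposition 3

Let $\theta$ satisfy (2). Apply Lemma 2 to the vectors $v_i=u_i$, $i\in A$. In a cell $B$, put
$$\sigma_B^2=1+\mathbb E_B\langle\theta,u\rangle^2,\qquad x_0=(I+\Sigma)^{1/2}\theta/\sigma_B .$$
Then $\|x_0\|=1$, $\langle\theta,u\rangle=\sigma_B\langle x_0,b\rangle$, and $\sum_B|B|\sigma_B^2\le2|A|$.

*Step 1: learning the heavy tail.* Suppose $\|x\|\le1$ and $h=\langle x,b\rangle$ satisfies
$$\mathbb E_B[h^21_{|h|\ge2/\nu}]\ge3\nu^2. \tag{6}$$
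Apply Lemma 3 to $\nu x$ with $\zeta=\nu^3/4$, and let $g=\hat g/\nu$. Then $\|g\|\le3$. Since $\hat c\ge1-\nu^2/2-1/d$,
$$\langle g,x\rangle\le-\mathbb E_B\Big[h^2-\frac{h\sin\nu h}{\nu}\Big]+\nu^2\le-\frac{\nu^2}2 .$$
The last inequality holds because the bracket is nonnegative, and is at least $h^2/2$ when $|h|\ge2/\nu$.

Replacing $x$ by $x+\nu^2g/18$ therefore lowers $\|x\|^2$ by at least $\nu^4/36$. Starting from $x_0$, we reach a vector $x$ that violates (6) within $36\nu^{-4}$ steps. The algorithm guesses the number of steps. It knows neither $x_0$ nor $x$, but it knows $x_0-x$.

Choose $c_0$ so that the total cost is at most $\varepsilon^{10}$. A successful run produces a known function $h_0=\langle x_0-x,b\rangle$ such that
$$\langle\theta,u\rangle=\sigma_B(h_0+h_1),\qquad\mathbb E_Bh_0^2\le4,\qquad\mathbb E_B[h_1^21_{|h_1|\ge2/\nu}]\le3\nu^2 .$$
Divide $B$ into the level sets of $\ell=\min\{\lfloor|h_0|\rfloor,\varepsilon^{-4}\}$, and discard those of size below $\varepsilon^{14}|B|$. The algorithm outputs a random remaining level set of a random cell.

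*Step 2: some level set is good.* We claim that there is a cell in which *every* successful run produces a level set satisfying (a) or (b). This proves the proposition.

Suppose not, and fix in each cell a successful run with no such level set. The retained level sets cover all but $\varepsilon^9|A|$ points. Call one *rich* if at least a fraction $\nu^4$ of it lies in $O$.

Since $\sigma_B\ge1$,
$$\min\{|\langle\theta,u\rangle|,\varepsilon^{-4}\}\le\sigma_B(|h_1|+\ell+1),\qquad\mathbb E_B(\ell+1)^2\le9 .$$
The level sets of $B$ that are not rich therefore contribute at most
$$\frac{|B|}{|A|}\,2\sigma_B^2\big(3\nu^2+4\nu^{-2}\nu^4+9\nu^4\big)\le32\nu^2\sigma_B^2\frac{|B|}{|A|}$$
to the left side of (2). These contributions sum to at most $a/2$. So the rich level sets make up a fraction $\pi\ge64\nu^2\varepsilon^8-\varepsilon^9\ge\nu^2\varepsilon^8$ of $A$.

By assumption, all retained level sets have inlier density below $\alpha_A+\varepsilon^9$, and the rich ones have density below $(1-\nu^4/2)\alpha_A$. Averaging gives
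$$\alpha_A\le\alpha_A+2\varepsilon^9-\pi\alpha\nu^4/2 .$$
This is impossible for small $\varepsilon$, because $\nu^6\varepsilon^8=\varepsilon^{8+3/16}$. ∎

### A.6 Proof of Proposition 4

We need a lemma saying that a small sample controls a quadratic form, up to a ridge term.

**Lemma 5.** *Let $(\phi_i,\psi_i)$, $i\in P$, be vectors with $\phi_i\in\mathbb R^r$, $\sum_P\psi_i\psi_i^T\preceq\lambda I$ and $\|\psi_i\|^2\le\chi$. Write $h_i=\langle x,\phi_i\rangle+\langle y,\psi_i\rangle$.*

*(i) Let $\chi/\lambda\le\rho\le1$ and $\rho|P|\ge K(r+1)$. Let $T$ contain each index independently with probability $\rho$. With probability at least $1/2$, we have $|T|\le K\rho|P|$, and some $P'\subseteq P$ with $|P'|\ge|P|/3$ satisfies*
$$\|h\|_{P'}^2\le K\big(\rho^{-1}\|h\|_T^2+\lambda\|y\|^2\big)\quad\text{for all }x,y .$$

*(ii) Let $k\ge\max\{K(r+1),\ |P|\chi/\lambda\}$ and $N=\log(2+|P|/k)$. Some $T\subseteq P$ with $|T|\le KNk$ satisfies*
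$$\|h\|_P^2\le KN\big\{(1+|P|/k)\|h\|_T^2+\lambda\|y\|^2\big\}\quad\text{for all }x,y .$$

*Proof.* (i) With probability at least $1/2$, the following three statements hold.

1. $|T|\le K\rho|P|$.
2. For every set $\mathcal C=\{i:|\langle x,\phi_i\rangle|>1\}$, we have $|\mathcal C|/|P|\le|\mathcal C\cap T|/(\rho|P|)+1/48$.
3. $\sum_T|\langle y,\psi_i\rangle|\le K\rho|P|$ whenever $\lambda\|y\|^2\le|P|$.

The second follows from symmetrization and the VC bound. For the third, symmetrization and contraction bound the expected supremum by
$$\rho|P|+2(|P|/\lambda)^{1/2}(\rho|P|\chi)^{1/2}\le3\rho|P| .$$

Let $\mathcal N(x,y)=(\rho^{-1}\|h\|_T^2+\lambda\|y\|^2)/|P|$. If $\mathcal N\le1$, statements 1 and 3 give $\sum_T|\langle x,\phi_i\rangle|\le K\rho|P|$. Statement 2 then yields an absolute constant $K_1$ with
$$\mathbb P_P(|\langle x,\phi\rangle|>K_1)\le1/24 .$$

We may assume $\mathcal N$ is positive definite, by adding a vanishing multiple of the identity. Use coordinates in which $\mathcal N$ is the squared norm, and let $e_i$ represent the functional $(x,y)\mapsto\langle x,\phi_i\rangle$. For any positive semidefinite $\mathcal M$ of trace one, the last display and (3) show that $e_i^T\mathcal Me_i\le2K_1^2$ for at least half of the indices.

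The minimax theorem now gives $\xi\in[0,1]^P$ with $\mathbb E_P\xi\ge1/2$ and
$$\mathbb E_P[\xi\langle x,\phi\rangle^2]\le2K_1^2\,\mathcal N(x,y)\quad\text{for all }x,y .$$
Take $P'=\{\xi\ge1/4\}$, and use $\sum_P\langle y,\psi_i\rangle^2\le\lambda\|y\|^2$.

(ii) While more than $k$ indices remain, apply (i) to them with $\rho$ equal to $k$ divided by their number, and remove $P'$. This takes at most $KN$ steps. Let $T$ be the union of the samples and the final remainder, and add the inequalities. ∎

*Step 1: a subsample.* Draw $m=\varepsilon^{-10}d$ points from $A$ with replacement, and relabel them $1,\dots,m$. Let $\hat O$ index those that lie in $O$, and let $\hat I$ index the rest. Put
$$\hat\Sigma=m^{-1}\sum_{j\le m}u_ju_j^T,\qquad\hat\Sigma_I=m^{-1}\sum_{j\in\hat I}u_ju_j^T .$$
With constant probability, all of the following hold.

- $|\hat O|=O(\varepsilon m)$ and $\|\hat\Sigma-I\|_F^2=O(\varepsilon^{10}d)$, by Markov's inequality.
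- The sample version of the left side of (2) is at most $2a$ for all unit $\theta$. Indeed, by contraction, the expected uniform deviation is $O(\varepsilon^{-4}\sqrt{d/m})=O(\varepsilon)$.
- $\hat\Sigma_I\succ0$, and $u_i^T\hat\Sigma_I^{-1}u_i\le m$ for all but $\varepsilon^2|A|$ points of $A\setminus O$. This follows from (5) with $H_0=0$, applied to the vectors $1_{i\notin O}u_i$.

It now suffices to compute $F$ with $\hat\Sigma_I\preceq F\preceq\kappa\hat\Sigma_I$, because $w^T\hat\Sigma_Iw\le t^2$.

Identify $\theta$ with $(\langle\theta,u_j\rangle)_{j\le m}$, and let $V\subseteq\mathbb R^m$ be the resulting space. Let $V_1\subseteq V$ correspond to the span of the eigenvectors of $\hat\Sigma$ with eigenvalues in $[1/2,2]$. It has codimension $O(\varepsilon^{10}d)$ in $V$. For $g\in V_1$ we have $g_j^2\le\chi\|g\|^2$, where $\chi=2\Lambda d/m$.

*Step 2: a known subspace on which $\hat O$ has little leverage.* Let $\mathcal M\succeq0$ have trace one and be supported on that span. Put $s_j=u_j^T\mathcal Mu_j$. The mean of the $s_j$ is at most $2$, so at most $4\varepsilon^8m$ of them exceed $\varepsilon^{-8}/2$. By (3) and Step 1, the other indices of $\hat O$ satisfy $\sum s_j\le4am$.

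The minimax theorem gives $\xi\in[0,1]^{\hat O}$ with $\sum\xi_j\le4\varepsilon^8m$ and
$$\sum_{j\in\hat O}(1-\xi_j)g_j^2\le8a\|g\|^2\quad\text{for }g\in V_1 .$$
Thus $O_1=\{\xi>1/2\}$ has at most $8\varepsilon^8m$ elements, and $\|g\|_{\hat O\setminus O_1}^2\le16a\|g\|^2$ on $V_1$.

On $V_1$, the form $\|g\|_{O_1}^2$ has trace $O(\varepsilon^8d)$, so it has $O(\varepsilon^7d)$ eigenvalues above $\varepsilon$. Split each evaluation functional $g\mapsto g_j$ into its component $\phi_j$ along those eigenvectors and the remainder $\psi_j$. Apply Lemma 5(ii) with $P=O_1$, $\lambda=\varepsilon$ and $k=\varepsilon^6d$. We obtain a set $T_0$ of size $O(L\varepsilon^6d)$ such that every $g\in V_1$ vanishing on $T_0$ satisfies $\|g\|_{O_1}^2\le O(L\varepsilon)\|g\|^2$.

The algorithm guesses $T_0\subseteq[m]$, at cost $O(L^2\varepsilon^6)$. Let $V_0=\{g\in V_1:g|_{T_0}=0\}$. This known subspace has codimension $r\le\varepsilon^5d$ in $V$, and
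$$\|g\|_{\hat O}^2\le a_1\|g\|^2\quad\text{for }g\in V_0,\qquad a_1=17a. \tag{7}$$

*Step 3: a small clean sample.* For $h\in V$ and weights $\xi$, let $\mathcal R_\xi h$ be the residual of the $\xi$-weighted least squares regression of $h$ on $V_0$. Let $\mathcal R_*$ be the unknown map corresponding to the weights $1_{\hat I}$.

We apply Lemma 5 to subsets of $\hat I$. Take $x\in\mathbb R^r$ to be coordinates of $\mathcal R_*h$, and $y$ to be orthonormal coordinates of $h-\mathcal R_*h\in V_0$. Put $\lambda=2\Lambda/\nu$ and $\rho=\nu d/m=\chi/\lambda$.

The algorithm draws $\lceil8L\rceil$ independent samples from $[m]$ at rate $\rho$. All of them avoid $\hat O$ at cost $O(\nu L\varepsilon)$, and this event is independent of the samples' intersections with $\hat I$.

Starting from $P=\hat I$, apply Lemma 5(i) with one sample at a time, removing $P'$ each time, until $|P|\le\varepsilon^3m$. The hypothesis holds because $\rho|P|\ge\nu\varepsilon^3d\ge K(r+1)$. All of these applications succeed with probability at least $2^{-\lceil8L\rceil}$.

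To the remainder apply Lemma 5(ii) with $k=\varepsilon^3d$, and guess the resulting set at cost $O(L^2\varepsilon^3)$. The union $T\subseteq\hat I$ of all these sets is known, and it satisfies
$$\|h\|_{\hat I}^2\le\kappa_0\|h\|_T^2+M\|h-\mathcal R_*h\|^2\quad(h\in V), \tag{8}$$
with $\kappa_0=\varepsilon^{-11}$ and $M=O(L/\nu)$. Since $Ma_1=O(L\nu)$, we may assume $9a_1(2M+1)\le1/8$.

*Step 4: descending through all scales.* No further guessing is needed. Define the quadratic forms
$$\mathcal G_\xi(h)=\min_{g\in V_0}\big\{\kappa_0\|\mathcal R_\xi h+g\|_T^2+M\|g\|^2\big\},$$
and write $\mathcal G_*$ for the form corresponding to $\mathcal R_*$. By (8) and the triangle inequality,
$$\|\mathcal R_*h\|_{\hat I}^2\le\mathcal G_*(h)\le\kappa_0\|\mathcal R_*h\|_{\hat I}^2,\qquad\big|\sqrt{\mathcal G_\xi(h)}-\sqrt{\mathcal G_*(h)}\big|\le\sqrt M\,\|\mathcal R_\xi h-\mathcal R_*h\|. \tag{9}$$

We compute weights $\xi_k$ and forms $\mathcal S_k$ that satisfy the invariant $\|\mathcal R_{\xi_k}h\|_{\hat I}^2\le\mathcal S_k(h)$. Start with $\xi_0=1$ and $\mathcal S_0(h)=\|\mathcal R_{\xi_0}h\|^2$. Given $\xi_k$ and $\mathcal S_k$, find $\xi=\xi_{k+1}\in[0,1]^m$ such that
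$$\|g\|_{1-\xi}^2\le2a_1\|g\|^2\ \ (g\in V_0),\qquad\|\mathcal R_{\xi_k}h\|_\xi^2\le2\mathcal S_k(h)\ \ (h\in V).$$
These are linear matrix inequalities in $\xi$. By (7) and the invariant, $1_{\hat I}$ satisfies them with a factor $2$ to spare. The ellipsoid method therefore finds a solution in polynomial time. Set
$$\mathcal S_{k+1}=2\mathcal G_\xi+\mathcal S_k/8 .$$

To analyze this step, let $e=\mathcal R_\xi h-\mathcal R_*h\in V_0$. The two sets of normal equations give
$$\|e\|_{\xi1_{\hat I}}^2=-\langle\mathcal R_\xi h,e\rangle_{\xi1_{\hat O}}+\langle\mathcal R_*h,e\rangle_{(1-\xi)1_{\hat I}} .$$
By optimality of the two regressions, $\|\mathcal R_\xi h\|_\xi^2\le2\mathcal S_k(h)$ and $\|\mathcal R_*h\|_{\hat I}^2\le\mathcal S_k(h)$. The right side is thus at most $2\sqrt{2a_1\mathcal S_k(h)}\,\|e\|$, while the left side is at least $(1-3a_1)\|e\|^2$. Hence $\|e\|^2\le9a_1\mathcal S_k(h)$.

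Combining this with (9), we get
$$\|\mathcal R_\xi h\|_{\hat I}^2\le\mathcal G_*(h)+\|e\|^2\le2\mathcal G_\xi(h)+(2M+1)\|e\|^2\le\mathcal S_{k+1}(h),$$
so the invariant is preserved. Likewise $\mathcal G_\xi\le2\mathcal G_*+\mathcal S_k/8$, which gives
$$\mathcal S_{k+1}\le4\mathcal G_*+\tfrac38\mathcal S_k .$$
Since $\hat\Sigma_I$ is a nonsingular rational matrix of polynomial bit length, $\mathcal S_0\le2^{\mathrm{poly}}\mathcal G_*$. After polynomially many iterations,
$$\mathcal S_k(h)\le8\mathcal G_*(h)\le8\kappa_0\|h\|_{\hat I}^2 .$$

Finally, let $F$ be the matrix of the form
$$h\mapsto\frac2m\big\{\mathcal S_k(h)+\|h-\mathcal R_{\xi_k}h\|^2\big\}.$$
The invariant gives $F\succeq\hat\Sigma_I$. By (7),
$$\|h-\mathcal R_{\xi_k}h\|^2\le2\|h-\mathcal R_{\xi_k}h\|_{\hat I}^2\le4\|h\|_{\hat I}^2+4\mathcal S_k(h).$$
Hence $F\preceq K\kappa_0\hat\Sigma_I\preceq\kappa\hat\Sigma_I$. ∎

### A.7 Proof of Theorem 1

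*The normalized case.* Assume that the rows are in general position and $|f|\le1$ on $E$. The costs in the table of Section 4.2 come from Propositions 1–4. For the gains, $\alpha_A$ is multiplied by at least

- $(1-O(\varepsilon^2))/(1-\varepsilon)$ in the diffuse case;
- $1+\varepsilon^9$ in the exposed case (a);
- $(1-\nu^4/2)(1-O(\nu^8))/(1-\nu^4)$ in the exposed case (b).

In the terminal case, $R=\{\omega=1\}$ has $\alpha_R\ge\alpha/2$ and $|R|\ge|A|/2$, so Propositions 2 and 1(i) apply.

In every nonterminal round, the cost is at most $\varepsilon^{1/40}$ times the gain. The gains sum to at most $\log(1/\alpha)$, so there are $O(\varepsilon^{-9})$ rounds. Each round shrinks $A$ by a factor at most $C$, and $C^{O(\varepsilon^{-9})}$ is again of the form $C$. The condition $|A|\ge Cd$ therefore persists if $n/d$ is large enough.

By induction on the number of remaining rounds, the total cost is at most $\varepsilon^{1/40}\{1+\log(1/\alpha)\}$. This is at most $\delta$ for a suitable $\varepsilon=\delta^{O_\alpha(1)}$, and (1) follows with $1$ in place of $\max_Ef_i^2$.

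*The general case.* First replace $Z$ by the reduced echelon basis of its column space, so that the output depends only on that space. Pad it with zero columns to dimension $\max\{d,d_0\}$, where $d_0=\exp(\varepsilon^{-O(1)})$. This changes only $C$.

Let $\sigma=\max_E|f_i|$. If $\sigma>0$, rescale $f$ so that $\sigma=1$. If $\sigma=0$, rescale it so that all nonzero entries exceed $n$ in absolute value. Put $k_i=\lfloor\min\{|f_i|,n\}\rfloor$. The linear inequalities
$$|f'_i|\le\sigma\ \ (i\in E),\qquad\operatorname{sign}(f_i)f'_i\ge k_i\ \ (i\le n)$$
are satisfied by $f'=f$. They therefore have a solution $f'=Zw'$ in which the bit length of $w'$ is bounded by a fixed polynomial.

The algorithm replaces $z_i$ by $\tilde z_i=z_i+\tau_0(1,i,\dots,i^{d-1})$, with $\tau_0=2^{-\mathrm{poly}}$. Each $d\times d$ minor is a polynomial in $\tau_0$ whose leading coefficient is a Vandermonde determinant. For small $\tau_0$ the rows are thus in general position, and $|\langle w',\tilde z_i\rangle-f'_i|\le1$ for all $i$.

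Apply the normalized case to the vector with entries $\langle w',\tilde z_i\rangle/2$. This gives $\mathbb E_Jf'^2\le K\alpha^{-5}$. In particular, $k_i\le|f'_i|<n$ on $J$. If $\sigma=0$, this forces $f=0$ on $J$. If $\sigma=1$, it gives $|f_i|\le|f'_i|+1$ on $J$. In both cases (1) holds. ∎

### A.8 Proofs of Theorems 2 and 3

*Theorem 2.* The column space of $[X,y]$ is unchanged by the transformations $X\mapsto XA$ and $y\mapsto cy+Xv$, with $A$ invertible and $c\ne0$. So the list of subsets is unchanged as well. Least squares fits are equivariant and $Q$ is only rescaled, which proves equivariance.

Fix $E$ as in (i). Let $\beta_E$ be its least squares fit, $f=y-X\beta_E$, and $s^2=\mathbb E_Ef^2$. The set $E'=\{i\in E:|f_i|\le2s\}$ has at least $3n/8$ elements. Except with probability $e^{-2n}$, some output $J$ satisfies (1) for $f$ and $E'$. A union bound over all $E$ gives failure probability at most $2^{-n}$.

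Let $\tilde\beta$ be the fit on $J$. It is unique, because $X_{J\cap E'}$ has full rank. We have
$$\|X_J(\tilde\beta-\beta_E)\|^2\le\|f\|_J^2\le K|J|s^2 .$$
Since $|J\cap E'|\ge\max\{n/C,|J|/K\}$, the definition of $\Gamma$ gives
$$\mathbb E_E\{x^T(\tilde\beta-\beta_E)\}^2\le K\Gamma(E)s^2 .$$
Hence $Q(\hat\beta)\le Q(\tilde\beta)\le K\Gamma(E)|E|s^2$, which is (i).

For (ii) and (iii), let $E$ consist of $n-q$ exactly fitted observations or $n-q$ unchanged observations, respectively. The $n-q$ smallest residuals of $\hat\beta$ include at least $n-2q\ge p$ observations from $E$. In (ii), $Q(\hat\beta)=0$, so these observations determine $\hat\beta=\beta^*$. In (iii), part (i) bounds their residuals in terms of the original data, and general position then bounds $\hat\beta$. ∎

*Theorem 3.* Affine maps preserve the column space of the matrix with rows $z_i=(x_i^T,1)$, and equivariance follows.

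Let $E$ index the unchanged points. A uniformly random unit vector $w$ satisfies
$$|\langle w,z_i\rangle|\ge\frac{\|z_i\|}{2n\sqrt{p+1}}\quad\text{for all }i$$
with positive probability. Fix such a $w$ and apply Theorem 1 to $f=Zw$. With probability at least $1-2^{-n}$, some output $J$ contains $p+1$ unchanged points and has $\max_J\|z_i\|\le\mathrm{poly}(n)\max_E\|z_i\|$.

The mean of $J$, its covariance and the inverse covariance are then bounded in terms of the original set. So is the volume of its ellipsoid, because $E$ has at least $\lfloor(n+p+1)/2\rfloor$ points.

The selected ellipsoid has no larger volume. It contains at least $p+1$ unchanged points, hence one of finitely many fixed nondegenerate simplices. An ellipsoid of bounded volume containing such a simplex has a bounded center, and its semi-axes are bounded above and below. ∎

## References

Alman, J., Patel, S., and Servedio, R. A. (2026). Learning functions of halfspaces. arXiv:2603.08700.

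Alon, N. and Naor, A. (2006). Approximating the cut-norm via Grothendieck's inequality. *SIAM Journal on Computing*, 35:787–803.

Bernholt, T. (2006). Robust estimators are hard to compute. Technical report, SFB 475, Universität Dortmund.

Blanchard, G., Kawanabe, M., Sugiyama, M., Spokoiny, V., and Müller, K.-R. (2006). In search of non-Gaussian components of a high-dimensional distribution. *Journal of Machine Learning Research*, 7:247–282.

Boucheron, S., Lugosi, G., and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Cohen, M. B., Lee, Y. T., Musco, C., Musco, C., Peng, R., and Sidford, A. (2015). Uniform sampling for matrix approximation. In *ITCS*.

Davies, P. L. (1987). Asymptotic behaviour of S-estimates of multivariate location parameters and dispersion matrices. *The Annals of Statistics*, 15:1269–1292.

Donoho, D. L., Maleki, A., and Montanari, A. (2009). Message-passing algorithms for compressed sensing. *PNAS*, 106:18914–18919.

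Erickson, J., Har-Peled, S., and Mount, D. M. (2006). On the least median square problem. *Discrete & Computational Geometry*, 36:593–607.

Esfandiari, H. and Hajiaghayi, M. (2026). Subexponential-time agnostic learning of halfspace compositions. arXiv:2612.42369.

Fischler, M. A. and Bolles, R. C. (1981). Random sample consensus. *Communications of the ACM*, 24:381–395.

Frieze, A. and Kannan, R. (1999). Quick approximation to matrices and applications. *Combinatorica*, 19:175–220.

Gao, C., Shan, L., Srinivas, V., and Vijayaraghavan, A. (2025). Learning confidence ellipsoids and applications to robust subspace recovery. arXiv:2512.16875.

Hardt, M. and Moitra, A. (2013). Algorithms and hardness for robust subspace recovery. In *COLT*.

Hawkins, D. M. and Olive, D. J. (2002). Inconsistency of resampling algorithms for high-breakdown regression estimators and a new algorithm. *Journal of the American Statistical Association*, 97:136–159.

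Hopkins, M., Kane, D., Lovett, S., and Mahajan, G. (2020). Point location and active learning: learning partitions almost optimally. In *FOCS*.

Karmalkar, S., Klivans, A., and Kothari, P. (2019). List-decodable linear regression. In *NeurIPS*.

Klivans, A., Kothari, P., and Meka, R. (2018). Efficient algorithms for outlier-robust regression. In *COLT*.

Maronna, R. A. (1976). Robust M-estimators of multivariate location and scatter. *The Annals of Statistics*, 4:51–67.

Mount, D. M., Netanyahu, N. S., Piatko, C. D., Silverman, R., and Wu, A. Y. (2014). On the least trimmed squares estimator. *Algorithmica*, 69:148–183.

Rousseeuw, P. J. (1984). Least median of squares regression. *Journal of the American Statistical Association*, 79:871–880.

Rousseeuw, P. J. and Leroy, A. M. (1987). *Robust Regression and Outlier Detection*. Wiley.

Rousseeuw, P. J. and Van Driessen, K. (2006). Computing LTS regression for large data sets. *Data Mining and Knowledge Discovery*, 12:29–45.

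She, Y., Wang, Z., and Shen, J. (2021). Gaining outlier resistance with progressive quantiles: fast algorithms and theoretical studies. arXiv:2112.08471.

Steinhardt, J., Charikar, M., and Valiant, G. (2018). Resilience: a criterion for learning in the presence of arbitrary outliers. In *ITCS*.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.
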